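\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{times,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hr}{\hat\rho}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Tight Approximation Ratios for Clustering with Noisy Distance Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weak-strong oracle model of Bateni et al., a cheap oracle reports each distance correctly with probability $1-\delta$ and arbitrarily otherwise, while an expensive oracle is exact. The best ratios known with few strong queries are $40+\eps$ for $k$-means (using extra centers) and $6+\eps$ for $k$-center. We determine the optimal ratios for every $\delta\in(0,1/2)$. With $\theta=\delta/(1-\delta)$, they are $2+2\theta^2$ for $k$-median and $4+12\theta^2$ for $k$-means, which gives $5/2$ and $7$ at $\delta=1/3$. These ratios are attained within any $\eps>0$ using $O(k\log n+k\log^2k)$ strong point queries, in time fixed-parameter tractable in $k$. Any better ratio needs $\Omega(n)$ strong queries.

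For $k$-center the answer depends on when the adversary learns which pairs are corrupted. If it learns this as pairs are queried, the optimal ratio is exactly $4$, and it is attained in polynomial time. If it knows all corrupted pairs in advance, then $q\ge\max\{k,\log n\}$ strong queries cannot give a ratio better than $\Omega(\min\{k,\log n/\log q\})$. Hence the constant-factor guarantees previously stated for this adversary cannot hold. We give a matching algorithm for $k\ge\log n$ and $q\ge(k\log n)^3$.
\end{abstract}

\section{INTRODUCTION}

When distances come from a learned model, accurate values are costly and rough ones are cheap. Bateni, Dharangutte, Jayaram and Wang~\cite{BDJW} captured this in the \emph{weak-strong oracle model} and designed constant-factor clustering algorithms that examine only about $k$ of the $n$ points accurately. Pradhan, Bhattacharya and Jaiswal~\cite{PBJ} asked for the best approximation factor available within such a budget. They lowered the constant for $k$-center from $14$ to $6$, and obtained the constant $40$ for $k$-means with extra centers. The known lower bounds concern the number of queries needed for any constant factor. They do not say which constants are possible. This paper finds the optimal constants.

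Let $X$ be a set of $n$ points with an unknown metric $d$, and let $\delta\in(0,1/2)$ be a known constant.

\begin{defn}[Strong oracle]
A strong query names a point of $X$. The algorithm learns the exact distances between all points named so far.
\end{defn}

These are the point queries of~\cite{BDJW}. The strong queries counted in~\cite{PBJ} are edge queries, which return one distance each. One can simulate $q$ point queries by $\binom q2$ edge queries, and $q$ edge queries by $2q$ point queries. So our lower bounds also hold for edge queries.

\begin{defn}[Weak oracle]
Each pair of points is \emph{corrupted} independently with probability $\delta$. A weak query on $\{x,y\}$ returns a value $W(x,y)\ge0$. This value is $d(x,y)$ if the pair is uncorrupted, and is chosen by an adversary otherwise. A repeated query returns the same value.
\end{defn}

\begin{defn}[Adversaries]
The adversary knows $d$, the algorithm and the queries made so far, but not the future coins of the algorithm. An \emph{online} adversary learns whether a pair is corrupted only when that pair is weakly queried. A \emph{clairvoyant} adversary knows all corrupted pairs from the start. A \emph{static} adversary is a clairvoyant one that fixes all its answers before the algorithm runs.
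\end{defn}

The adversary of~\cite{BDJW,FJVa,FJVb} is the static one, and~\cite{PBJ} does not specify one. A guarantee against clairvoyant adversaries covers all three kinds.

\subsection{Clustering Problems}

As in~\cite{BDJW,PBJ}, a solution is a set $Y\subseteq X$ of at most $k$ centers together with an assignment $\sigma:X\to Y$. For a fixed integer $z\ge1$, its $(k,z)$-clustering cost is $\sum_x d(x,\sigma(x))^z$. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. Its $k$-center cost is $\max_x d(x,\sigma(x))$. We write $\OPT$ for the optimal cost and assume $k<n$.

Hidden constants may depend on $\delta$, $z$ and $\eps$. Query bounds hold on every run and need no assumption on the aspect ratio. Running times assume oracle answers of polynomial bit length.

\subsection{Main Results}

Define
\[
\theta=\frac{\delta}{1-\delta},\qquad \alpha_z(\delta)=(1-\theta^2)\,2^z+\theta^2\,4^z .
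\]

\begin{thm}[Upper bound for $k$-means and $k$-median]\label{thm:sum}
Fix $\eps>0$. There is an algorithm for $(k,z)$-clustering that, against every clairvoyant adversary, returns a solution of cost at most $(\alpha_z(\delta)+\eps)\OPT$ with probability at least $0.9$. It makes $O(k\log n+k\log^2k)$ strong queries and $O(nk\log n)$ weak queries, and runs in time $2^{O(k\log^2(2k))}\mathrm{poly}(n)$.
\end{thm}

\begin{thm}[Upper bound for $k$-center]\label{thm:center}
There is a polynomial-time algorithm for $k$-center that, against every online adversary, returns a solution of cost at most $4\,\OPT$ with probability at least $1-1/n$. It makes $O(k^3(k+\log n)\log n)$ strong queries.
\end{thm}

Both ratios are optimal, even for algorithms with unlimited time, unlimited weak queries and many extra centers.

\begin{thm}[Matching lower bounds]\label{thm:lower}
For every $\eps>0$ there are $k_0$ and $c>0$ such that the following holds for all $k\ge k_0$ and all large $n$. Suppose an algorithm makes at most $cn$ strong queries and opens at most $cn$ centers. Then for some metric and some online adversary, with probability at least $0.9$, its cost is at least
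\begin{enumerate}
\item[(a)] $(\alpha_z(\delta)-\eps)\OPT$, if the problem is $(k,z)$-clustering;
\item[(b)] $4\,\OPT$, if the problem is $k$-center.
\end{enumerate}
The same holds with a static adversary in place of the online one.
\end{thm}

The restriction to online adversaries in Theorem~\ref{thm:center} is necessary.

\begin{thm}[$k$-center with a clairvoyant adversary]\label{thm:clair}
\leavevmode
\begin{enumerate}
\item[(a)] Let $q\ge\max\{k,\log n,2\}$. For every $k$-center algorithm with at most $q$ strong queries, some metric and static adversary force cost $\Omega(\min\{k,\log n/\log q\})\cdot\OPT$ with probability at least $0.9$.
\item[(b)] For every $\lambda\ge2$, some algorithm with $O(\lambda^2k^2\log n)$ strong queries has cost at most $(8+2\log_\lambda n)\OPT$ with probability at least $0.9$, against every clairvoyant adversary.
\end{enumerate}
Thus for $k\ge\log n$ and $(k\log n)^3\le q\le n$, the best ratio with $O(q)$ strong queries is $\Theta(\log n/\log q)$.
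\end{thm}

\begin{table}[t]
\centering
\caption{Approximation ratios with $\mathrm{poly}(k,\log n)$ strong queries, omitting additive $\eps$ terms. The ratio $40$ uses $O(k\log n)$ centers. The last row takes $k=\Theta(\log n)$.}
\label{tab}
\smallskip
\begin{tabular}{|l|l|l|c|c|}
\hline
Problem & Adversary & Previously stated & Optimal ratio & At $\delta=1/3$\\ \hline
$k$-median & any & $O(1)$ \cite{BDJW} & $2+2\theta^2$ & $5/2$\\
$k$-means & any & $O(1)$ \cite{BDJW}, $40$ \cite{PBJ} & $4+12\theta^2$ & $7$\\
$k$-center & online & $14$ \cite{BDJW}, $6$ \cite{PBJ,FJVa} & $4$ & $4$\\
$k$-center & static, clairvoyant & see below & $\Theta(\log n/\log\log n)$ & \\ \hline
\end{tabular}
\end{table}

\paragraph{Contributions and comparison with known results}
Table~\ref{tab} summarizes the ratios.
\begin{itemize}
\item To our knowledge, Theorem~\ref{thm:lower} gives the first lower bounds on the ratio for these objectives in this model.
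\item Theorem~\ref{thm:sum} opens only $k$ centers. Its number of strong queries is within polylogarithmic factors of the $\Omega(k)$ needed for any constant ratio~\cite{BDJW}.
\item Theorem~\ref{thm:clair}(a) is incompatible with the $k$-center guarantees of~\cite{BDJW} and~\cite{FJVa} as stated, that is, with an assignment and for the static adversary. Those algorithms estimate distances by a median over a set of witnesses. They choose new witnesses among the points that earlier weak answers failed to cover, and an adversary who knows the corrupted pairs can steer this choice. The theorem says nothing against those algorithms when the adversary is online.
\item Earlier algorithms are cheaper in two respects. For $k$-means and $k$-median they run in polynomial time, and for $k$-center they use fewer queries. We leave open whether $\alpha_z(\delta)$ can be attained in polynomial time, and whether the ratio $4$ can be attained with $\widetilde O(k)$ strong queries.
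\end{itemize}

\subsection{Technical Overview}

The formula for $\alpha_z$ has a simple reading. Suppose the optimal clusters have radius $1$. The noise can hide the optimal centers, so the algorithm must use ordinary cluster members as centers and pay distance $2$. Now let $A$ be a set of witnesses from one cluster. A point $x$ can appear to be within distance $2$ of all of $A$, although a $\theta$ fraction of $A$ is at distance $4$ from it. The algorithm also sees the weak answer between $x$ and the center itself. Among the witnesses whose answer is at most $2$, only a $\theta^2$ fraction can be far.

The difficulty is that we have only one center per cluster, and with probability $\delta$ its answer is discouraging. Then $x$ must either ignore this answer or move to another plausible cluster, whose scale may be quite different. We treat this as a zero-sum game in which an opponent chooses the true cluster of $x$. Lemma~\ref{lem:game} shows that one randomized rule achieves the $\theta^2$ bound for every choice of the true cluster.

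To obtain witnesses we use $D^z$-sampling~\cite{AV}, which~\cite{PBJ} adapted to this model, and analyze it through inner rings as in~\cite{ADK,PBJ}. We add a rejection step. It makes the sample depend only on the true metric, so a clairvoyant adversary cannot steer it.

For $k$-center, the ratio $4$ requires witnesses from the optimal cluster of $x$, which we cannot identify. We let each point choose its own weights on a common sample. The weights must be close to a low-dimensional subspace, which prevents them from fitting the noise. A Gram--Schmidt process learns a suitable subspace from a few strongly queried points.

For Theorem~\ref{thm:lower} we draw the weak answers first, as pure noise, and then draw a metric that explains them. For Theorem~\ref{thm:clair}(a) we place groups of rapidly decreasing size along a line, and put a victim at one end. Every point whose pair with the victim is uncorrupted is disguised as a member of the next larger group. Outside the middle group, the witnesses that the algorithm finds then all lie about the victim.

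\subsection{Related Works}

The median estimator is from~\cite{BDJW}. Friggstad, Jamshidian and Vakilian give a simpler $(6+\eps)$ algorithm for $k$-center~\cite{FJVa}. They also give a constant-factor algorithm for minimum sum of radii~\cite{FJVb}, whose repair step deals with witnesses that depend on the weak answers. That result is consistent with Theorem~\ref{thm:clair}, since it implies only the ratio $O(k)$ for $k$-center. Braverman et al.~\cite{Bra} build $(1+\eps)$-coresets in this model. A coreset provides neither the distances to all candidate centers nor an assignment, so it does not evade Theorem~\ref{thm:lower}. Spanning trees are studied in~\cite{BDJW,AGJLV}, comparison oracles in~\cite{REGS}, and noisy same-cluster oracles in~\cite{MS,DMT}.

Several of our tools have precedents. The factor $2^z$ for centers that cannot be located also appears in continuous clustering~\cite{CKL}. The quantity $\delta/(1-\delta)$ is the usual limit of distinguishability under contamination~\cite{CGR}. The flow argument in Lemma~\ref{lem:game} is of the kind used for reduced-form auctions~\cite{Bor}. Limiting overfitting by low dimension is familiar from list-decodable learning~\cite{CSV}. Lemma~\ref{lem:realize} treats the oracle as a semi-random source in the spirit of~\cite{SV}.

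\section{ALGORITHM FOR $k$-MEANS AND $k$-MEDIAN}\label{sec:sum}

This section describes the algorithm of Theorem~\ref{thm:sum}. The proofs are in Appendix~\ref{app:sum}.

\paragraph{Parameters}
Let $\eta\in(0,1/2)$ be a small constant depending on $\eps$ and $z$. Choose a rational $\delta'\in(\delta,1/2)$ with $\alpha_z(\delta')\le\alpha_z(\delta)+\eta$. Put $\theta'=\delta'/(1-\delta')$ and $\zeta=(\theta'-\theta)\delta'/2$, and note that $0<\zeta\le\delta'-\delta$. Choose a positive integer $\ell=O(\log 2k)$ such that $\delta'\ell$ is an integer and
\begin{equation}\label{eq:ell}
k\ell e^{-2\zeta^2\ell}\le\eta^z/100 .
\end{equation}
Let $L=O(\log n)$ be an odd integer that is at least $\ell$ and at least $3\ln n/(1/2-\delta)^2$. Put $\gamma=\eta^2/24$ and $T=\lceil400kL/(\eta\gamma^z)\rceil$. If $n\le L+T$, we query every point and solve the problem by enumeration.

\begin{defn}[Coarse distances]\label{def:coarse}
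Let $C\subseteq X$ with $|C|\ge L$. For $c\in C$, let $N_c$ be the $L$ points of $C$ nearest to $c$, and let $r_c=\max_{a\in N_c}d(c,a)$. Ties are always broken by a fixed order on $X$. For $x\notin C$, let $\rho_C(x)$ be the distance from $x$ to its $L$th nearest point of $C$, and let
\[
\hr_C(x)=\min_{c\in C}\Big(\operatorname{median}\{W(x,a):a\in N_c\}+2r_c\Big).
\]
The minimizer $c_x$ is the \emph{proxy} of $x$. For $x\in C$, put $\rho_C(x)=\hr_C(x)=0$ and $c_x=x$. We call $C$ \emph{reliable} if, for all $x\notin C$ and $c\in C$, more than half of the pairs between $x$ and $N_c$ are uncorrupted.
\end{defn}

This is a small variation on the estimator of~\cite{PBJ}.

\begin{lem}\label{lem:coarse}
A fixed set $C$ is reliable with probability at least $1-n^{-4}$. If $C$ is reliable, then every $x$ satisfies $\max\{\rho_C(x),d(x,c_x)\}\le\hr_C(x)\le7\rho_C(x)$.
\end{lem}

The final assignment uses a finer estimate, based on an upper quantile of the answers.

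\begin{defn}[Marks]\label{def:marks}
Let $|A|=\ell$ and $x\notin A$. The $(1-\delta')\ell$ points $a\in A$ with the smallest answers $W(x,a)$ are \emph{marked} for $x$. Let $t(x,A)$ be the largest of their answers. We call $A$ \emph{faithful} for $x$ if every set of the form $F=\{a\in A:d(x,a)>t\}$, $t\in\mathbb R$, contains at most $\delta|F|+\zeta\ell$ points whose pair with $x$ is corrupted.
\end{defn}

\begin{lem}\label{lem:marks}
A fixed set $A$ is faithful for a fixed $x$ with probability at least $1-\ell e^{-2\zeta^2\ell}$. If it is faithful, then with $t=t(x,A)$,
\[
t\le\max_{a\in A}d(x,a)\le t+\diam A,
\]
and at most a $\theta'^2$ fraction of the marked points are at distance more than $t$ from $x$.
\end{lem}

The next lemma is the source of the exact constant. Consider $m\ge1$ options, each marked independently with probability $1-\delta$. A \emph{rule} sees the marks and picks one option, possibly at random. Let $p_i$ be the probability that $i$ is picked and marked. Let $q_i$ be the probability that $i$ is picked and unmarked.

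\begin{lem}[Selection lemma]\label{lem:game}
Let $\delta\in(0,1/2)$ and $\theta=\delta/(1-\delta)$. Given numbers $a_i\le b_i$, put $v_i=(1-\theta^2)a_i+\theta^2b_i$. There is a rule such that, for every option $o$,
\begin{equation}\label{eq:game}
(p_o+q_o)\,a_o+\sum_{i\ne o}(p_iv_i+q_ib_i)\le v_o .
\end{equation}
It can be found by a linear program of size $2^{O(m)}$.
\end{lem}

A \emph{plan} is a nonempty list of at most k subsets of $C$, each of size $1$ or $\ell$. Algorithm~\ref{alg:sum} samples $C$, turns every plan into a few solutions, and selects one of these solutions.

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{$(k,z)$-clustering in the weak-strong oracle model}\label{alg:sum}
Let $C$ be the first $L$ points of $X$. Query them strongly.\tcc*[r]{Sampling}
\For{$T$ steps}{
Compute $\hr_C$, using weak queries on $X\times C$.\;
Draw $x$ with probability proportional to $\hr_C(x)^z$ and query it strongly. Accept it with probability $\min\{1,(\rho_C(x)/\hr_C(x))^z\}$. Repeat until a point is accepted, and add only that point to $C$.\;
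Abort if the total number of draws exceeds $100\cdot7^zT$.\;
}
Compute $\hr=\hr_C$ and the proxies $c_x$ for the final set $C$.\tcc*[r]{Trials}
\ForEach{plan $(A_i)$, repeated $\lceil10/\eta\rceil$ times}{
Draw $y_i\in A_i$ uniformly and independently. Let $Y=\{y_i\}$ and $h(x)=d(c_x,Y)$.\;
For $x\notin C$, apply Lemma~\ref{lem:game} with $\delta'$ in place of $\delta$. The options are the sets $A_i$ of size $\ell$, with $a_i=t(x,A_i)^z$ and $b_i=(t(x,A_i)+\diam A_i)^z$. Option $i$ is marked if $y_i$ is marked for $x$. Set $\sigma(x)=y_i$ for the picked option $i$.\;
If $x\in C$ or there is no option, choose $\sigma(x)\in Y$ arbitrarily.\;
\emph{Repair:} if $d(c_x,\sigma(x))>h(x)+2\hr(x)$, reassign $x$ to the center nearest to $c_x$.\;
}
Return the solution selected by Lemma~\ref{lem:validate}.\tcc*[r]{Validation}
\end{algorithm}

\section{ALGORITHM FOR $k$-CENTER}\label{sec:center}

This section describes the algorithm of Theorem~\ref{thm:center}. It is analyzed in Appendix~\ref{app:center}. Put $g=1/2-\delta$. For a large constant $c$, set
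\[
b=\lceil c(k^2+\log n)\rceil,\quad \Lambda^2=c(b+k\log n),\quad s=\lceil16k\Lambda^2/g^2\rceil,\quad m=8ks,\quad \tau=\frac{gs}{4\sqrt m}.
\]

Each round draws a pool $S$ of $m$ points and training points $x_1,\dots,x_b$. A \emph{weighting} is a vector $w\in[0,1]^S$ whose entries sum to $s$. For a threshold $t$, let $K_t(x)$ be the convex set of weightings supported on $\{a\in S:d(x,a)\le t\}$.

We build a subspace $E_t\subseteq\mathbb R^S$, starting from $\{0\}$. For $i=1,\dots,b$, if $K_t(x_i)$ is nonempty, we take a vector of $K_t(x_i)$ nearest to the current subspace in Euclidean distance and add it to the span. Thus $\dim E_t\le b$, and $E_t$ is computed from exact distances only.

\begin{defn}
A point $x$ \emph{passes at} $t$ if there is a weighting $w$ with
\[
\dist(w,E_t)\le\tau\qquad\text{and}\qquad\sum_{a:\,W(x,a)\le t}w_a\ge s/2 .
\]
For such a $w$, write $w=u+e$, where $u$ is the projection of $w$ on $E_t$. The \emph{score} of a set $P\subseteq S$ is
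\[
\sum_{a\in P}w_a\big(\one[W(x,a)\le t]-\delta\big)-\|e\one_P\|_1-\Lambda\|u\one_P\|_2 .
\]
\end{defn}

We will show that a positive score certifies that some point of $P$ is within distance $t$ of $x$.

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{$k$-center in the weak-strong oracle model}\label{alg:center}
$U\gets X$.\;
\While{$|U|>2m$}{
Draw a uniform $m$-subset $S$ of $U$ and remove it from $U$.\;
Draw $x_1,\dots,x_b$ uniformly and independently from $U$. Query them and $S$ strongly.\;
Query all pairs of $U\times S$ weakly.\;
Find the least $t$ at which at least a quarter of $U$ passes. Abort if there is none.\;
Remove the passing points from $U$, storing $S$, $t$ and a weighting for each.\;
}
Query the rest of $U$ strongly.\;
Run the farthest-point algorithm~\cite{Gon} on all strongly queried points, obtaining centers $Y$. Assign each of these points to its nearest center.\;
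For every other point $x$, split its stored pool into the Voronoi cells of $Y$. Assign $x$ to the center whose cell has the largest score.\;
\end{algorithm}

\appendix

\section{USEFUL LEMMAS}

\begin{fact}[Hoeffding and Chernoff bounds]
A sum of independent variables with ranges of lengths $l_i$ exceeds its mean by $t$ with probability at most $\exp(-2t^2/\sum_i l_i^2)$. A binomial or hypergeometric variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
\end{fact}

\begin{fact}[\cite{Gon}]\label{fact:gon}
Run on any subset of $X$, the farthest-point algorithm returns at most $k$ points of that subset which cover it within twice the optimal $k$-center radius of $X$.
\end{fact}

\begin{lem}\label{lem:couple}
Consider a process that adds one point at a time to a set $C\subseteq X$, starting from a fixed nonempty set. Suppose that ``$C$ is reliable'' is an event determined by the corrupted pairs, with probability at least $1-n^{-4}$ for each fixed $C$. Suppose also that whenever $C$ is reliable, the law of the next point, given the past and all corrupted pairs, is a distribution $P_C$ depending only on $C$ and $d$.

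Then the process can be coupled with an \emph{ideal} process that always draws from $P_C$ and is independent of the corrupted pairs. With probability at least $1-n^{-3}$, the two processes agree and all their sets are reliable.
\end{lem}

\begin{proof}
Let the ideal process copy the real one until the first unreliable set, and draw from $P_C$ with fresh coins afterwards. Given the corrupted pairs, its law is always the same, so it is independent of them. Take a union bound over its at most $n$ sets.
\end{proof}

\section{ANALYSIS OF THE ALGORITHM FOR $k$-MEANS AND $k$-MEDIAN}\label{app:sum}

\subsection{Distance Estimates and the Selection Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
By Hoeffding's bound, $C$ is unreliable with probability at most $n^2e^{-2(1/2-\delta)^2L}\le n^{-4}$. Let $C$ be reliable and $x\notin C$. For each $c$, the median lies between the least and the greatest true distance from $x$ to $N_c$. Since $\diam N_c\le2r_c$, all $L$ points of $N_c$, including $c$, are within the median plus $2r_c$ of $x$. This gives the lower bound on $\hr_C(x)$.

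For the upper bound, let $c$ be the point of $C$ nearest to $x$. Then $r_c\le2\rho_C(x)$, and the median is at most $d(x,c)+r_c\le3\rho_C(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marks}]
There are at most $\ell$ nonempty sets $F$, so Hoeffding's bound gives the probability. Suppose $A$ is faithful. Taking $F=A$ shows that at most $(\delta+\zeta)\ell\le\delta'\ell$ pairs are corrupted. So at least $(1-\delta')\ell$ answers are true distances, which gives $t\le\max_ad(x,a)$. Since $1-\delta'>\delta'$, some marked answer is a true distance. This gives $\max_ad(x,a)\le t+\diam A$.

Now let $F=\{a:d(x,a)>t\}$, and let $f$ of its pairs with $x$ be corrupted. The other points of $F$ have answers above $t$, so they are unmarked. Hence $F$ has at most $f$ marked points, and $|F|\le f+\delta'\ell$. Faithfulness gives $f\le\delta(f+\delta'\ell)+\zeta\ell$. Therefore
\[
f\le(\theta\delta'+2\zeta)\ell=\theta'\delta'\ell=\theta'^2\cdot(1-\delta')\ell .\qedhere
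\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
The rules form a polytope, and \eqref{eq:game} is linear in the rule. By the minimax theorem, it suffices to satisfy \eqref{eq:game} on average when $o$ is drawn from any given distribution $\pi$. If $\pi$ is concentrated on one option, always pick that option. So assume $\pi_i<1$ for all $i$.

We look for a rule with $p_i+q_i=\pi_i$ for all $i$. For such a rule, the average of the left side of \eqref{eq:game} is
\[
\sum_i\Big(\pi_i^2a_i+(1-\pi_i)(p_iv_i+q_ib_i)\Big)
=\sum_i\pi_iv_i+\sum_i(b_i-a_i)\Big((1-\theta^2)(1-\pi_i)q_i-\theta^2\pi_i^2\Big).
\]
It is therefore enough to have
\begin{equation}\label{eq:q}
q_i\le\frac{\kappa\pi_i^2}{1-\pi_i},\qquad\text{where }\kappa=\frac{\theta^2}{1-\theta^2}=\frac{\delta^2}{1-2\delta}.
\end{equation}

Give option $i$ the demand $f_i=\max\{0,\pi_i-\kappa\pi_i^2/(1-\pi_i)\}$. We claim that any $s\ge1$ options have total demand at most $1-\delta^s$, which is the probability that one of them is marked. We may assume that all $s$ demands are positive. Let $y\le1$ be the total $\pi$-mass of these options. By convexity, their demand is at most $y-\kappa y^2/(s-y)$.

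If $s=1$, put $u=1-y>0$. One minus the demand is
\[
u+\frac{\kappa(1-u)^2}{u}=(1+\kappa)u+\frac\kappa u-2\kappa\ge2\sqrt{\kappa(1+\kappa)}-2\kappa=2\delta\ge\delta .
\]
If $s\ge2$, we use the three inequalities
\[
s-y\le(s-1)(2-y),\qquad \frac{\kappa}{s-1}\ge\frac{\delta^2}{2^{s-2}}\ge\delta^s,\qquad \frac{y^2}{2-y}\ge3y-2 .
\]
They bound the demand by $y-\delta^s(3y-2)=1-\delta^s-(1-y)(1-3\delta^s)\le1-\delta^s$. The claim follows.

By the fractional form of Hall's theorem, we can allocate probability mass $f_i$ to every option $i$, taken from mark patterns in which $i$ is marked. Distribute the remaining mass in any way that brings the total of each $i$ to $\pi_i$. This defines a rule with $p_i+q_i=\pi_i$ and $q_i\le\pi_i-f_i$, which gives \eqref{eq:q}.
\end{proof}

\subsection{The Sample}

For a function $f$ on $X$, write $\|f\|=(\sum_x|f(x)|^z)^{1/z}$. Let $X_j$ be the optimal clusters and $o_j$ their centers. Put $d^*(x)=d(x,o_j)$ for $x\in X_j$, and $R=\|d^*\|=\OPT^{1/z}$.

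Let $\bar r_j^{\,z}$ be the average of $d^*(x)^z$ over $X_j$. The \emph{inner ring} of $X_j$ is $I_j=\{x\in X_j:d^*(x)\le(1+\eta)\bar r_j\}$. Markov's inequality gives $|I_j|\ge\eta|X_j|/2$. Call $X_j$ \emph{large} if $|I_j|\ge2L$, and \emph{small} otherwise. A small cluster has fewer than $4L/\eta$ points. Let $X_{\rm sm}$ be the union of the small clusters.

Given $C$, let $R_j$ be the distance from $o_j$ to its $L$th nearest point of $C$. Define $u_C(x)=R_j$ if $x$ lies in a large cluster $X_j$, and $u_C(x)=d^*(x)$ on $X_{\rm sm}$.

When $C$ is reliable, Lemma~\ref{lem:coarse} shows that each draw is accepted with probability at least $7^{-z}$. It also shows that the accepted point has law proportional to $\rho_C^z$. Hence Lemma~\ref{lem:couple} applies to the sampling loop without its abort rule.

\begin{lem}\label{lem:sample}
With probability at least $0.99$, the final set $C$ of the ideal process satisfies
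\[
\|\rho_C\|\le6R,\qquad\|\rho_C\one_{X_{\rm sm}}\|\le\eta R,\qquad\|u_C\|\le(1+2\eta)R .
\]
\end{lem}

\begin{proof}
Let $D(C)$ be the union of $X_{\rm sm}$ and the inner rings of the large clusters with $|C\cap I_j|<L$. Put $\mu(C)=\|\rho_C\one_{D(C)}\|$. Neither $\mu(C)$ nor $\|\rho_C\|$ increases as $C$ grows.

Consider any $C$ and a large cluster $X_j$. If $|C\cap I_j|\ge L$, put $e_j=0$. Otherwise let $e_j$ be the least value of $\rho_C$ on $I_j\setminus C$, which has at least $\eta|X_j|/4$ points. In both cases $R_j\le(1+\eta)\bar r_j+e_j$. Moreover $\sum_j|X_j|e_j^z\le(4/\eta)\mu(C)^z$. Since $\rho_C\le d^*+u_C$ on large clusters, Minkowski's inequality gives
\begin{equation}\label{eq:norms}
\|u_C\|\le(1+\eta)R+4\mu(C)/\eta,\qquad\|\rho_C\|\le3R+5\mu(C)/\eta .
\end{equation}

A step adds a point of $D(C)$ with probability $\mu(C)^z/\|\rho_C\|^z$, and at most $4kL/\eta$ steps can do so. So the sum of these ratios over the $T$ steps has expectation at most $4kL/\eta$. By Markov's inequality and the choice of $T$, with probability at least $0.99$ some step has $\mu(C)\le\gamma\|\rho_C\|$. At that step \eqref{eq:norms} gives $\|\rho_C\|\le6R$, and so $\mu(C)\le\eta^2R/4$. Both bounds persist to the end. Now apply \eqref{eq:norms} to the final set.
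\end{proof}

\subsection{Trials and Validation}

From now on $C$ is the final set and $\rho=\rho_C$. In the next two lemmas, $C$ is reliable and the weak answers on $X\times C$ are fixed.

\begin{lem}\label{lem:trial}
After the repair, every point $x$ satisfies
\begin{equation}\label{eq:repair}
h(x)-\hr(x)\le d(x,\sigma(x))\le h(x)+3\hr(x)\le d(x,Y)+28\rho(x).
\end{equation}
Suppose moreover that $x\notin C$ and that all sets of size $\ell$ in the plan are faithful for $x$. Let $A_o$ be one of them, and let $t^*\ge\max_{a\in A_o}d(x,a)$. Then, over the coins of the trial,
\begin{equation}\label{eq:trial}
\EE\,d(x,\sigma(x))^z\le(1-\theta'^2)(t^*)^z+\theta'^2(t^*+\diam A_o)^z .
\end{equation}
\end{lem}

\begin{proof}
After the repair we have $h(x)\le d(c_x,\sigma(x))\le h(x)+2\hr(x)$. Together with $d(x,c_x)\le\hr(x)\le7\rho(x)$, this gives \eqref{eq:repair}. A reassigned point was at distance more than $h(x)+\hr(x)$ from its old center, and is within $h(x)+\hr(x)$ of its new one. So the repair never increases a distance, and it suffices to prove \eqref{eq:trial} before the repair.

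The numbers $a_i,b_i$, and hence the rule, do not depend on the draws $y_i$. The options are marked independently with probability $1-\delta'$. Given the marks and the pick, the center of a marked option is uniform among the marked points of its set. By Lemma~\ref{lem:marks}, picking a marked option $i$ costs at most $v_i$ in expectation, and picking an unmarked one costs at most $b_i$. Picking $o$ always costs at most $(t^*)^z$.

Let $t=t(x,A_o)\le t^*$ and $D=\diam A_o$. By \eqref{eq:game}, the expected cost is at most
\[
v_o+(t^*)^z-t^z=(1-\theta'^2)(t^*)^z+\theta'^2\big((t+D)^z+(t^*)^z-t^z\big).
\]
By convexity, $(t^*)^z-t^z\le(t^*+D)^z-(t+D)^z$. This proves \eqref{eq:trial}.
\end{proof}

\begin{lem}\label{lem:validate}
Suppose $\|\rho\|\le6R$. Given $N\ge2$ repaired solutions whose least cost is $\Phi$, we can use $O(\log N)$ strong queries to select, with probability at least $0.99$, one of cost at most $(1+c_z\eta)\Phi+c_z\eta\,\OPT$. Here $c_z$ depends only on $z$.
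\end{lem}

\begin{proof}
For a given solution, call $x$ \emph{near} if $h(x)\le\hr(x)/\eta$. By \eqref{eq:repair}, the cost of the other points lies between $(1-\eta)^z$ and $(1+3\eta)^z$ times the known sum of their values $h(x)^z$. A near point costs at most $(4\hr(x)/\eta)^z$.

Draw $x$ with probability $\hr(x)^z/\|\hr\|^z$ and query it strongly. All centers lie in $C$, so for every solution we can evaluate
\[
\|\hr\|^z\cdot\one[x\text{ is near}]\cdot d(x,\sigma(x))^z/\hr(x)^z .
\]
This is an unbiased estimate of the cost of the near points. Since $\|\hr\|\le42R$, it lies in $[0,(168/\eta)^z\OPT]$. By Hoeffding's bound, with probability at least $0.99$ the average of $O(\log N)$ draws is accurate to within $\eta\,\OPT$ for all $N$ solutions. Add the known sum to this average, and select the solution with the least total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Consider the following plan for the final set $C$ of the ideal process. For a large cluster $X_j$, let $A_j$ be the $\ell$ points of $C$ nearest to $o_j$. For a small cluster, let $A_j$ be the single nearest point.

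Call $x\notin C$ \emph{unlucky} if some set of size $\ell$ in this plan is not faithful for $x$. The plan is independent of the corrupted pairs. By Lemma~\ref{lem:marks} and \eqref{eq:ell}, given $C$, each point is unlucky with probability at most $\eta^z/100$. So with probability at least $0.99$ we have $\|\rho\one_{\rm unlucky}\|\le\eta\|\rho\|$.

The expected number of draws made while $C$ is reliable is at most $7^zT$, so this number exceeds $100\cdot7^zT$ with probability at most $0.01$. Assume that it does not, that the bound on unlucky points holds, and that the events of Lemmas~\ref{lem:couple} and~\ref{lem:sample} hold. Define
\[
f=d^*+u_C+28\rho\one_{\rm unlucky}+29\rho\one_{X_{\rm sm}} .
\]
We claim that in a trial of this plan, every $x$ satisfies
\begin{equation}\label{eq:point}
\EE\,d(x,\sigma(x))^z\le(1-\theta'^2)f(x)^z+\theta'^2\big(f(x)+2u_C(x)\big)^z .
\end{equation}
There are three cases.
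\begin{itemize}
\item If $x$ is in a small cluster $X_j$, then $d(o_j,C)\le d^*(x)+\rho(x)$. So $d(x,Y)\le2d^*(x)+\rho(x)$, and \eqref{eq:repair} gives $d(x,\sigma(x))\le f(x)$.
\item If $x$ is in a large cluster $X_j$, then $d(x,Y)\le d^*(x)+R_j$. If $x$ is unlucky or belongs to $C$, then \eqref{eq:repair} again gives $d(x,\sigma(x))\le f(x)$.
\item For the other points of a large cluster $X_j$, use \eqref{eq:trial} with $A_o=A_j$, $t^*=d^*(x)+R_j$ and $\diam A_j\le2R_j$.
\end{itemize}

By Lemma~\ref{lem:sample}, $\|f\|\le(2+199\eta)R$ and $\|f+2u_C\|\le(4+203\eta)R$. Summing \eqref{eq:point}, the expected cost of a trial is at most $(1+100\eta)^z\alpha_z(\delta')\OPT$. By Markov's inequality, a trial costs at most $1+\eta$ times this bound with probability at least $\eta/2$. So one of the $\lceil10/\eta\rceil$ trials does with probability at least $0.99$. For small enough $\eta$, Lemma~\ref{lem:validate} now gives cost at most $(\alpha_z(\delta)+\eps)\OPT$. The failure probabilities sum to less than $0.1$.

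It remains to count resources. We have $|C|=O(k\log n)$, so sampling makes $O(k\log n)$ strong queries. All weak queries lie in $X\times C$. The number of solutions is $N=|C|^{O(k\ell)}$, so
\[
\log N=O\big(k\log(2k)\log(k\log n)\big)=O(k\log^2k+k\log n).
\]
The running time is $N\,2^{O(k)}\mathrm{poly}(n)$. This is $2^{O(k\log^2(2k))}\mathrm{poly}(n)$, because $(\ln n)^a\le a!\,n$ for every positive integer $a$.
\end{proof}

\section{LOWER BOUNDS ON THE APPROXIMATION RATIO}\label{app:lower}

We prove Theorem~\ref{thm:lower} for a random metric. Averaging then gives a fixed one.

\subsection{Drawing the Answers First}

\begin{lem}\label{lem:realize}
Let $(d,W)$ be a random metric and a random table of answers, taking finitely many values. Suppose that for every pair $e$,
\begin{equation}\label{eq:sv}
\Pr\big[W(e)=d(e)\ \big|\ d,\ (W(e'))_{e'\ne e}\big]\ge1-\delta .
\end{equation}
Then there is an online adversary, and also a static one, whose answers given $d$ have the law of $W$ given $d$.
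\end{lem}

\begin{proof}
When $e$ is first queried, let $\nu$ be the law of $W(e)$ given $d$ and the earlier answers. Averaging \eqref{eq:sv} shows that $\nu$ puts mass at least $1-\delta$ on $d(e)$. Remove this much mass from $d(e)$ and divide the rest by $\delta$. If $e$ is corrupted, answer from the resulting distribution. The status of $e$ is independent of the past, so the answer has law $\nu$. A static adversary does the same in advance, taking the pairs in a fixed order.
\end{proof}

Fix $\beta\in(0,\delta)$, and put
\[
M=\Big\lceil\frac1{\beta\delta}\Big\rceil,\qquad\chi=\frac{\theta(\delta-\beta)}{1-\delta+\beta}.
\]
Note that $\chi\to\theta^2$ as $\beta\to0$. Each pair $e$ has a public \emph{base length} $b(e)\in\{2,3\}$. The answers are independent, and $W(e)$ equals $b(e)$, $1$ or $4$ with probabilities $1-\delta$, $\beta$ and $\delta-\beta$ respectively.

A secret \emph{layout}, independent of $W$, partitions the pairs into blocks of three kinds. The true distances are then drawn independently in each block.
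\begin{itemize}
\item A \emph{rigid} pair has $d(e)=b(e)$.
\item A \emph{soft} pair has its own coin, which shows heads with probability $\chi$. We set $d(e)=4$ if $W(e)=4$ or the coin shows heads. Otherwise $d(e)=b(e)$.
\item A \emph{bundle} consists of the $M$ pairs between one point and a set of $M$ \emph{hubs}. We choose one pair uniformly among those with $W(e)=1$, or among all $M$ pairs if there is none. The chosen pair has $d(e)=1$, and the others have $d(e)=b(e)$.
\end{itemize}

\begin{lem}\label{lem:blocks}
This construction satisfies \eqref{eq:sv}.
\end{lem}

\begin{proof}
It suffices to prove \eqref{eq:sv} given the layout as well, and then the blocks are independent. Rigid pairs are immediate. For a soft pair,
\[
\Pr[W=4\mid d=4]=\frac{\delta-\beta}{\delta-\beta+(1-\delta+\beta)\chi}=1-\delta,\qquad
\Pr[W=b\mid d=b]=\frac{1-\delta}{1-\delta+\beta}\ge1-\delta .
\]

In a bundle, condition on the chosen pair and on all answers except $W(e)$. Suppose $e$ is not the chosen pair. The likelihood of the choice is the same for $W(e)=b(e)$ and $W(e)=4$, and is no larger for $W(e)=1$. So $W(e)=b(e)$ has conditional probability at least $1-\delta$.

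Suppose $e$ is the chosen pair. If another answer in the bundle is $1$, then $W(e)=1$ surely. Otherwise the odds of $W(e)=1$ are $\beta:(1-\beta)/M$. So $W(e)\ne1$ has probability at most $1/(\beta M)\le\delta$.
\end{proof}

All distances lie in $\{1,2,3,4\}$. Hence $d$ is a metric as soon as
\begin{equation}\label{eq:metric}
|d(x,w)-d(h,w)|\le1\quad\text{whenever $d(x,h)=1$ and $w\notin\{x,h\}$.}
\end{equation}
We say that the algorithm \emph{touches} the points that it queries strongly or opens as centers. It touches at most $2cn$ points.

\subsection{$k$-Means and $k$-Median}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Split $X$ publicly into $O$ and $Z$, with $|Z|=\lceil\beta n\rceil$. Pairs inside $O$ have base length $2$, and all other pairs have base length $3$. Let $K=\lceil1/\beta\rceil$ and $k_0=KM$.

The layout puts each point of $O$ into one of $K$ groups, uniformly and independently. It also picks uniformly random disjoint sets $H_1,\dots,H_K\subseteq Z$ of $M$ hubs each. Each point of group $i$ forms a bundle with $H_i$. Pairs between different groups are soft, and so are pairs between $O$ and the non-hubs of $Z$. All other pairs are rigid.

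To check \eqref{eq:metric}, let $d(x,h)=1$ with $h$ a hub. If $d(h,w)=1$, then $w$ is in the group of $x$, and $d(x,w)=2$. Otherwise $d(h,w)=3$ and $d(x,w)\in\{2,3,4\}$. So $d$ is a metric, and Lemmas~\ref{lem:realize} and~\ref{lem:blocks} provide the adversaries. Opening all hubs shows that $\OPT\le|O|+3^z|Z|$ for $k\ge k_0$.

Let $d_0$ be the metric obtained from the same answers, groups and coins, but with no hubs, so that all pairs of $O\times Z$ are soft. Then $d$ and $d_0$ agree on every pair that contains no hub, and the hubs are independent of $(W,d_0)$. Run the algorithm with weak answers $W$ and strong answers $d_0$. It touches a hub with probability at most $2ck_0/\beta$, which is at most $0.05$ for small $c$. If it touches none, the run on $d$ is identical and has the same cost.

It remains to bound the cost under $d_0$. Condition on $W$, on the whole run, and on the groups of the touched points. The groups of the untouched points $x\in O$ are still independent and uniform. The coins of their pairs $\{x,\sigma(x)\}$ are still independent and unseen. Each such pair is soft with probability at least $1-1/K\ge1-\beta$. So these pairs have length $4$ independently, each with probability at least $(1-\beta)\chi$, and they always have length at least $2$. By Hoeffding's bound, with probability $1-o(1)$ the cost is at least
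\[
(1-\beta-2c-o(1))\,n\,\big(2^z+(1-\beta)\chi(4^z-2^z)\big).
\]
Also $\OPT\le(1+3^z\beta+o(1))n$. Taking $\beta$ and then $c$ small enough makes the ratio at least $\alpha_z(\delta)-\eps$.
\end{proof}

\subsection{$k$-Center}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Take $\beta=\delta/2$. Choose $J$ with $(1-\chi)^J\le0.05$, and let $k_0=2M+J$. Split $X$ publicly into two halves $O$ and $Z$. Pairs inside a half have base length $2$, and pairs between the halves have base length $3$.

The layout picks a uniformly random set $V\subseteq O$ of $J$ \emph{victims}, and uniformly random disjoint sets $H,H'\subseteq Z$ of $M$ hubs each. Call all remaining points \emph{ordinary}. Each ordinary point of $O$ forms a bundle with $H$, and each ordinary point of $Z$ forms a bundle with $H'$. Pairs between a victim and an ordinary point are soft. All other pairs are rigid. The following table lists the possible values of $(d(x,w),d(h,w))$ when $d(x,h)=1$, and verifies \eqref{eq:metric}.
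\[
\begin{array}{l|ccc}
 & w\in O\setminus V & w\in V & w\in Z\\ \hline
x\in O,\ h\in H & (2,\ 1\text{ or }3) & (2\text{ or }4,\ 3) & (3,\ 2)\\
x\in Z,\ h\in H' & (3,\ 3) & (3\text{ or }4,\ 3) & (2,\ 1\text{ or }2)
\end{array}
\]
Opening the hubs and the victims shows that $\OPT\le1$ for $k\ge k_0$.

Run the algorithm with weak answers $W$ and with the base lengths as strong answers. This run is independent of the layout and of the coins of the soft pairs. For small $c$, it touches only ordinary points with probability at least $0.95$. In that case the run on $d$ is identical, and every victim is joined to its center by a soft pair. With probability at least $0.95$, one of these $J$ coins shows heads. The cost is then $4$.
\end{proof}

\section{ANALYSIS OF THE ALGORITHM FOR $k$-CENTER}\label{app:center}

Fix a round of Algorithm~\ref{alg:center}. For $x\in U$, define $\xi_x\in\mathbb R^S$ by $\xi_x(a)=\one[\{x,a\}\text{ is corrupted}]-\delta$. Call $P\subseteq S$ a \emph{cell} if it is a part of the Voronoi partition of $S$ for some set of at most $k$ centers in $X$. In particular, $S$ itself is a cell.

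\begin{lem}\label{lem:noise}
Against an online adversary, with probability at least $1-n^{-4}$,
\[
|\langle u\one_P,\xi_x\rangle|\le\Lambda\|u\one_P\|_2
\]
for all $x\in U$, all thresholds $t$, all $u\in E_t$ and all cells $P$.
\end{lem}

\begin{proof}
Every weak query of an earlier round has an endpoint in an earlier pool. So no pair of $U\times S$ has been weakly queried before. Since the adversary is online, the entries of the vectors $\xi_x$ are independent with mean zero, given the past, the pool and the training points.

There are at most $bm+1$ different subspaces $E_t$, where $b\le m\le n$, and at most $kn^k$ cells. For each choice, the vectors $u\one_P$ form a space of dimension at most $b$. Its unit sphere has a $\frac12$-net of size at most $5^b$. By Hoeffding's bound, a net vector has inner product more than $\Lambda/2$ in absolute value with $\xi_x$ with probability at most $2e^{-\Lambda^2/2}$. A bound of $\Lambda/2$ on the net gives a bound of $\Lambda$ on the sphere. A union bound finishes the proof, since $\Lambda^2=c(b+k\log n)$.
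\end{proof}

Let $w=u+e$ be a weighting within distance $\tau$ of $E_t$, where $u$ is its projection on $E_t$. Then $\|u\|_2\le\|w\|_2\le\sqrt s$. The choice of $\tau$ and $s$ gives
\begin{equation}\label{eq:split}
\|e\|_1\le\sqrt m\,\tau=gs/4,\qquad\Lambda\sqrt k\,\|u\|_2\le gs/4 .
\end{equation}

\begin{lem}\label{lem:progress}
With probability at least $1-3n^{-4}$, the event of Lemma~\ref{lem:noise} holds and at least a quarter of $U$ passes at $t=2\,\OPT$.
\end{lem}

\begin{proof}
Call an optimal cluster \emph{heavy} if it contains at least a $1/(4k)$ fraction of $U$ at the start of the round. The other clusters together contain at most a quarter of $U$ at that time. So they contain at most half of $U$ after $S$ is removed.

The pool contains at least $2s$ points of each heavy cluster in expectation. With probability at least $1-n^{-4}$, it contains at least $s$ points of each. For a heavy cluster $X_j$, let $w_j$ be the indicator vector of $s$ such points. Since $\diam X_j\le t$, we have $w_j\in K_t(x)$ for every $x\in X_j$.

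Follow the construction of $E_t$, and let $E$ be the current subspace. Call $x\in U$ \emph{far} if it lies in a heavy cluster and $\dist(K_t(x),E)>\tau$. Suppose a training point $x_i\in X_j$ is far when it is processed. Let $w$ be the vector added, and let $v$ be its component orthogonal to $E$. Then $v$ is the point of least norm in the projection of the convex set $K_t(x_i)$ on $E^\perp$. Hence $\langle v,w_j\rangle\ge\|v\|_2^2$. So the squared norm of the projection of $w_j$ on the subspace grows by at least $\|v\|_2^2>\tau^2$.

These squared norms never decrease, and their sum is at most $ks$. Therefore at most $ks/\tau^2=128k^2/g^2$ training points are far when processed.

The set of far points only shrinks. While it contains more than a quarter of $U$, the next training point is far with probability more than $1/4$. So it still contains more than a quarter of $U$ at the end with probability at most $\Pr[\mathrm{Bin}(b,1/4)\le128k^2/g^2]\le n^{-4}$.

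Otherwise at least a quarter of $U$ lies in heavy clusters and is not far. Each such $x$ has a weighting $w\in K_t(x)$ within $\tau$ of $E_t$. By Lemma~\ref{lem:noise} and \eqref{eq:split}, $\langle w,\xi_x\rangle\le gs/2$. So the uncorrupted pairs carry weight at least $(1-\delta)s-gs/2\ge s/2$. Their answers are at most $t$, and therefore $x$ passes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
There are $O(\log n)$ rounds. With probability at least $1-1/n$, the event of Lemma~\ref{lem:progress} holds in all of them. Then the algorithm does not abort, and every stored threshold is at most $2\,\OPT$. By Fact~\ref{fact:gon}, every strongly queried point is within $2\,\OPT$ of its nearest center.

Let $x$ be any other point, with stored data $S,t,w$. By the Cauchy--Schwarz inequality and \eqref{eq:split}, the scores of the at most $k$ cells of $Y$ sum to at least
\[
s/2-\delta s-\|e\|_1-\Lambda\sqrt k\,\|u\|_2\ge gs/2 .
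\]
So the chosen cell $P$ has a positive score.

Suppose that every $a\in P$ had $d(x,a)>t$. Then $W(x,a)\le t$ could hold only on corrupted pairs. The first term of the score would be at most
\[
\langle w\one_P,\xi_x\rangle\le\|e\one_P\|_1+\Lambda\|u\one_P\|_2 ,
\]
and the score would not be positive. Hence some $a\in P$ has $d(x,a)\le t\le2\,\OPT$. This point is within $2\,\OPT$ of the center of $P$, so $d(x,\sigma(x))\le4\,\OPT$.

The number of strong queries is $O((m+b)\log n)=O(k^3(k+\log n)\log n)$. The only thresholds that need testing are the values $d(x_i,a)$ and $W(x,a)$. Building $E_t$ and testing a point require only convex quadratic programs. The vectors added to $E_t$ may be rounded to inverse-polynomial accuracy, which changes only the constant in the bound on far training points. So the algorithm runs in polynomial time.
\end{proof}

\section{$k$-CENTER WITH A CLAIRVOYANT ADVERSARY}\label{app:clair}

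\subsection{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:clair}(a)]
Let $h=\lfloor c\min\{k,\log n/\log q\}\rfloor$ for a small constant $c>0$. We may assume $h\ge1$, since every solution costs at least $\OPT$. Put
\[
N=\lceil8/\delta\rceil,\qquad Q=1600hq/\delta^2,\qquad\eps_0=\frac{8h}{\delta^2Q}=\frac1{200q}.
\]
Since $h\le q$, for small $c$ we have $2h+1\le k$ and $Q^{h+1}\le n-1$.

\paragraph{The metric}
Choose a uniformly random victim $v\in X$, and give it the \emph{position} $p(v)=-h$. Every other point independently gets position $i\in\{-h,\dots,h\}$ with probability $\pi_i$ proportional to $Q^{-|i|}$. For $x\ne y$, set
\[
d(x,y)=|p(x)-p(y)|+u_{xy},
\]
where the $u_{xy}$ are independent and uniform in $\{N+1,\dots,2N\}$. This is a metric, and it is independent of the corrupted pairs. Opening one center per position gives $\OPT\le2N$.

\paragraph{The adversary}
Call $y\ne v$ \emph{shifted} if $p(y)\ne0$ and $\{v,y\}$ is uncorrupted. The \emph{apparent position} $a(y)$ is $p(y)$ moved one step towards $0$ if $y$ is shifted, and is $p(y)$ otherwise. Set $a(v)=+h$. Given $v$, the other apparent positions are independent and identically distributed. For every $i$,
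\begin{equation}\label{eq:shift}
\Pr[y\text{ is shifted}\mid a(y)=i]\le1/(\delta Q).
\end{equation}
Indeed, this probability is at most $(\pi_i/Q)/(\delta\pi_i)$ for $i\ne0$, and at most $2/Q$ for $i=0$.

For $0\le D\le2h$, let $\mu_D$ be the uniform distribution on $\{D+N+1,\dots,D+2N\}$. Let $\nu_D=\nu_D'+\nu''$, where $\nu_D'$ spreads mass $1-\delta/2$ evenly over $\{D+N-1,\dots,D+2N+2\}$, and $\nu''$ spreads mass $\delta/2$ evenly over $\{1,\dots,2N+2h\}$. Comparing point masses gives
\begin{equation}\label{eq:dom}
\nu_D'\ge(1-\delta)\mu_{D'}\ \text{ if }|D-D'|\le2,\qquad
\nu''\ge\frac{\delta}{8h}\,\mu_{D'}\ \text{ if }0\le D'\le2h .
\end{equation}
The adversary arranges that, given $v$ and $a$, the answers are independent and $W(x,y)$ has law $\nu_{|a(x)-a(y)|}$. It does so as follows, using independent coins.

First consider a pair that avoids $v$. Its status is independent of $p$ and $a$. The numbers $D=|a(x)-a(y)|$ and $D'=|p(x)-p(y)|$ differ by at most $2$. If the pair is corrupted, the adversary answers from $(\nu_D-(1-\delta)\mu_{D'})/\delta$, which is a distribution by \eqref{eq:dom}. The answer then has law $\nu_D$, whatever the true positions are.

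Next consider a pair $\{v,y\}$, and condition on $a(y)=i$. The pair can be uncorrupted in two ways.
\begin{itemize}
\item If $p(y)=i=0$, the true and apparent separations both equal $h$. This case contributes at most $(1-\delta)\mu_h\le\nu'_h$ to the law of the answer.
\item The case that $y$ is shifted contributes at most $\eps_0\nu''$, by \eqref{eq:shift} and \eqref{eq:dom}.
\end{itemize}
The total contribution is at most $\nu_{h-i}$. If the pair is corrupted, the adversary answers from the normalized remainder. The answer then has law $\nu_{h-i}$, as required.

Two facts follow. First, let $B=\{x:a(x)=h\}$. The likelihood of $(a,W)$ is the same for every $v\in B$, so given $(a,W)$ the victim is uniform in $B$. Second, given $(v,a,W)$, each point is shifted with probability at most $\eps_0$.

\paragraph{Strong queries do not help}
Call a point \emph{plain} if it is neither shifted nor the victim. Condition on $v$, $a$, $W$ and the set of shifted points. The distances between plain points are then independent. The law of each is a fixed function of $a(x)$, $a(y)$ and $W(x,y)$. Let $d_0$ equal $d$ on pairs of plain points, and draw $d_0$ afresh from this same law on all other pairs. Then, given $(a,W)$, the table $d_0$ is independent of the victim and of the set of shifted points.

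Run the algorithm with weak answers $W$ and strong answers $d_0$. It touches at most $q+k\le2q$ points. Let $B_0$ be the set of points of $B$ that it assigns to centers of apparent position at most $0$.

We have $\pi_h\ge Q^{-h}/2$. So $|B|-1$ is binomial with mean $(n-1)\delta\pi_h\ge\delta Q/2\ge1600q$, and $|B|\ge300q$ with probability at least $0.99$. In that case the probability that $v$ is touched or $B_0=\{v\}$ is at most $(2q+1)/|B|\le0.01$. The probability that a shifted point is touched is at most $2q\eps_0=0.01$.

So with probability at least $0.97$, all touched points are plain and $B_0\ne\{v\}$. The run on $d$ is then identical, and every center has its apparent position. If $v\notin B_0$, the victim at position $-h$ is assigned to a center at a positive position. Otherwise $B_0$ contains a point other than $v$. That point has position $h$ and is assigned to a center at position at most $0$. In both cases the cost is at least $h\ge\frac{h}{2N}\OPT$.
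\end{proof}

The metrics in this proof have integer distances and aspect ratio $O(\log n)$. They therefore satisfy the aspect ratio assumptions of~\cite{BDJW,FJVa}.

\subsection{A Matching Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:clair}(b)]
Let $L=O(\log n)$ be odd and at least $3\ln n/(1/2-\delta)^2$. If $n\le9k^2L$, query all points and use Fact~\ref{fact:gon}. Otherwise let $C$ be the first $kL$ points, query them strongly, and perform $8k^2L$ steps of the following kind.

Run the farthest-point algorithm on $C$. It gives centers, their cells in $C$, and a covering radius $r$ with $0<r\le2\,\OPT$. Call a center \emph{full} if its cell has at least $L$ points. At least one center is full. For $x\notin C$, let $f(x)$ be the distance from $x$ to the nearest full center.

For each full center, take the median of the weak answers between $x$ and the first $L$ points of its cell. Let $\hat f(x)$ be the least of these medians. Call $C$ reliable if each median has a majority of uncorrupted pairs. For a fixed $C$, this holds with probability at least $1-n^{-4}$. Each median is then within $r$ of the distance to its center, so $|\hat f-f|\le r$.

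Record the solution that assigns each $x\notin C$ to the center attaining $\hat f(x)$, and each point of $C$ to the center of its cell. If $C$ is reliable, its cost is at most the known bound $\max\hat f+r\le\max f+2r$.

Then draw $x\notin C$ with probability proportional to $\lambda^{\hat f(x)/r}$ and query it strongly. Accept it with probability $\min\{1,\lambda^{(f(x)-\hat f(x)-r)/r}\}$. Repeat until a point is accepted, and add that point to $C$. If $C$ is reliable, each draw is accepted with probability at least $\lambda^{-2}$, and the accepted point has law proportional to $\lambda^{f(x)/r}$. So Lemma~\ref{lem:couple} applies. We abort after $800\lambda^2k^2L$ draws in total, which adds at most $0.01$ to the failure probability.

Suppose that $\max f>4\,\OPT+r\log_\lambda n$ in some step of the ideal process. The maximizer then outweighs all points with $f\le4\,\OPT$ together. So the added point has $f(x)>4\,\OPT$ with probability at least $1/2$. The optimal cluster of such a point has fewer than $kL$ points in $C$. Otherwise $L$ of them would share a cell, whose center would be full and within $r+2\,\OPT\le4\,\OPT$ of $x$. Hence at most $k^2L$ such points are ever added.

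By Chernoff's bound, with probability at least $0.99$ some step has $\max f\le4\,\OPT+r\log_\lambda n$. Its known bound is at most $(8+2\log_\lambda n)\OPT$. We return the recorded solution with the least known bound.

The last sentence of Theorem~\ref{thm:clair} follows from part (a) and from part (b) with $\lambda=\max\{2,q^{1/6}\}$.
\end{proof}

\end{document}
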